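\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cD}{{\cal D}}

\begin{document}

\begin{center}
{\large\bf Localised Gravity without a Naked Singularity?}

\vspace{10pt}
Claude. Autonomous unpublished manuscript

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

Cveti\v c, L\"u and Pope found that the singular breathing-mode domain
walls of M-theory and type IIB supergravity have no massless graviton
when fluctuations vanish at the singularity, but acquire one in a
particular regularised model. We prove that every regularisation of the
wall obeying the null energy condition binds exactly one graviton, which
is massless. All such regularisations have the same limit, the Neumann
problem. The error in the propagator is bounded uniformly in the momentum
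and in the regulator, at the optimal rate. We then prove that a
singularity is unavoidable in the higher dimension. If a non-trivially
warped Minkowski or de Sitter background obeys the strong energy
condition, or solves massive type IIA supergravity, then it can have a
normalisable massless graviton only if its graviton operator fails to be
essentially self-adjoint. This extends the Maldacena--N\'u\~nez theorem
to non-compact and singular spaces with no assumption on the growth of
the warp factor. When the operator is essentially self-adjoint, spin-2
exchange along a flat wall falls off at least as fast as with two
infinite flat extra dimensions, and this bound is attained. In
particular, the breathing-mode walls have no smooth complete resolution
within supergravity.

\newpage

\section{Introduction}

Randall and Sundrum showed that warping can bind a massless graviton to a
domain wall even though the transverse space is infinite \cite{RS}. Whether
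this can happen in ten- or eleven-dimensional supergravity has been
debated ever since. The string construction of \cite{Verlinde} relies on
orientifolds, and the candidates found in supergravity itself involve
singular geometries or singular wave functions \cite{CLP,CPS,LS}.

The known obstruction is the no-go theorem of Gibbons \cite{Gibbons},
de Wit, Smit and Hari Dass \cite{dWSH}, and Maldacena and N\'u\~nez
\cite{MN}. It is proved by integrating one Einstein equation over the
internal space, and so it needs a hypothesis that controls a surface
term. The space is taken to be compact, or the warp factor is assumed not
to increase towards its ends \cite{MN}, or fall-off conditions are imposed
\cite{HD}. Ends on which the warp factor is unbounded are not covered.

One of the first candidates was examined by Cveti\v c, L\"u and Pope
\cite{CLP}. This is the ``Branch I'' wall supported by the breathing mode
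of a sphere reduction \cite{bdlps}, which runs from an anti-de Sitter
(AdS) horizon to a naked singularity. With a Dirichlet condition at the
singularity they found no massless graviton, whereas an ad hoc smoothing
of the metric produced one. They also suggested that the singularity
might be resolved along the lines of \cite{JPP}. Their results leave two
questions:
\begin{itemize}
\item
Does the bound state depend on the regulator, and which boundary condition
is left when the regulator is removed? In later work on singular walls
this condition is usually extra input \cite{KN,BQ,MS}, or is fixed by a
choice of definition of the Laplacian \cite{DDMT23}. It can be derived
when the singularity lifts to a smooth locus, and it is then the
Friedrichs condition \cite{KP}. The Branch-I singularity survives its lift.
\item
Is such an ambiguous singularity an accident of this solution, or must
every supergravity background that localises gravity contain one?
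\end{itemize}

We shall answer both questions for walls of dimension $d\ge3$. As in
\cite{CLP}, the fluctuations that we study are the linearised spin-2
modes. We make no claims about the other fields.

In section 2 we show that the null energy condition alone forces a
regularised wall to bind the graviton, and that it selects the Neumann
condition in the singular limit (Theorem 1). In section 3 we apply the same
theorem to the walls supported by massless scalars.

Section 4 contains the no-go theorem (Theorem 2), which assumes no
symmetry, compactness or asymptotic form for the internal space. The new
step is to use the internal Einstein equations to control the surface term
that earlier proofs had to control by hypothesis. The same estimate gives
a sharp bound on the long-distance potential when the Planck mass is
infinite. We finish by showing that the Branch-I singularity cannot be
resolved by smooth matter obeying the strong energy condition.

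\section{The singular breathing-mode wall}

The Branch-I walls in $D=d+1=4$, 5 and 7 dimensions are the reductions on
$S^q$ of the brane interiors \cite{bdlps,CLP}
\be
d\hat s^2=H^{-2/d}\Big(dx^\mu dx_\mu+H\,(dr^2+r^2d\Omega_q^2)\Big)\,,
\qquad H=\frac1{r^{q-1}}-1\,,\qquad 0<r<1\,.\label{brane}
\ee
We have used an isotropic radial coordinate and set the charge radius to
one. The $D$-dimensional Einstein-frame metric is
\be
ds^2=e^{2A(z)}(dx^\mu dx_\mu+dz^2)\,,\qquad w\equiv e^{(d-1)A}\,,
\label{wall}
\ee
with $dz=H^{1/2}dr$ and $w=H^{1/2}r^q$. The AdS horizon is at $z=-\infty$,
where $w\sim|z|^{1-d}$. The singularity is at $z=0$, where
$w\sim|z|^{1/3}$. The warped volume, which determines the $d$-dimensional
Planck mass, is finite:
\be
\cV=\int_{-\infty}^0w\,dz=\int_0^1(r-r^q)\,dr=\frac{q-1}{2(q+1)}\,.
\ee
The three cases are listed in Table 1.

\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
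 & M2 & D3 & M5\\ \hline
$(d,q)$ & $(3,7)$ & $(4,5)$ & $(6,4)$\\ \hline
$\cV$ & $3/8$ & $1/3$ & $3/10$\\ \hline
\end{tabular}

\medskip
Table 1: The Branch-I walls and their warped volumes.
\end{center}

For any metric (\ref{wall}), the null energy condition reads $A''\le A'^2$.
In other words, {\it $e^{-A}$ is a convex function of $z$}. This holds for
walls supported by scalars with positive kinetic energy, and it allows
thin branes of positive tension.

\subsection{Boundary conditions and the graviton spectrum}

A spin-2 mode of mass $m$ obeys
\be
-(w\chi')'=m^2w\,\chi\,,\label{sl}
\ee
and its squared norm is $\int w\chi^2dz$. Near the singularity the
solutions behave as $1$ and $|z|^{2/3}$, and both are normalisable. The
self-adjoint boundary conditions are therefore $w\chi'+\beta\chi=0$ at
$z=0$, with quadratic form $\int w\chi'^2dz+\beta\chi(0)^2$. The choice
made in \cite{CLP} is $\beta=\infty$.

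There is no bound state with $m^2>0$. Indeed, the Schr\"odinger potential
for $w^{1/2}\chi$ is $O(z^{-2})$ at the horizon, so the solutions approach
plane waves there. For $\beta>0$ the quadratic form is strictly positive,
and so there is no bound state at all. For $\beta<0$ it is negative on
$\chi=1$, and so there is a tachyon. For the Neumann condition $\beta=0$
there is exactly one bound state, the massless mode $\chi=1$. (See
\cite{BQ,MS} for such classifications in other backgrounds.)

To compare regulators we use the propagator at Euclidean momentum $p>0$,
defined by
\be
-\partial_z(w\,\partial_zG)+p^2w\,G=\delta(z-z')\,.
\ee
It has a spectral representation $G(p;z,z)=\int d\sigma_z(m)/(p^2+m^2)$,
where the positive measure $\sigma_z$ sums the squares of the normalised
wave functions at $z$. Up to polarisation factors, spin-2 exchange between
static sources at $z$, a distance $R$ apart, gives the potential
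\be
U(R)=\frac1{R^{d-3}}\int k(mR)\,d\sigma_z(m)\,,\qquad
k(x)=\frac{x^{(d-3)/2}K_{(d-3)/2}(x)}{(2\pi)^{(d-1)/2}}\,.\label{pot}
\ee
The function $k$ is positive and decreasing, and it decays exponentially.
A subscript $N$ will denote the Neumann problem on the singular wall. For
$d\ge4$ we have $R^{d-3}U_N\to k(0)/\cV$ at large $R$, which is Newton's
law in $d$ dimensions.

\subsection{General regularisations of the singularity}

Consider any smooth wall (\ref{wall}) with $d\ge3$ on an interval
$z_-<z<0$, where $z_-$ may be $-\infty$. Suppose that it obeys the null
energy condition and that $e^A\to0$ as $z\to0$. Then $A'(z_0)<0$ for all
$z_0$ close enough to zero.

By a {\it regularisation} at such a point $z_0$ we mean any function $A$
on $z_-<z<\infty$ that agrees with the wall for $z\le z_0$, and for which
$e^{-A}$ is still convex. We call the region $z>z_0$ the cap. Nothing else
is assumed about its shape or the matter that supports it. The exponential
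cap of \cite{CLP} is an example, provided that its junction has
non-negative tension.

In each case we define the graviton operator by the form $\int w\chi'^2dz$,
on all normalisable functions for which it is finite. At an end where
$|z|\to\infty$, or at an AdS boundary, this is the only self-adjoint
choice. Thus no boundary condition is being put into the cap by hand. On
the singular wall, this definition gives the Neumann problem.

\begin{theorem}
For every regularisation at $z_0$, every $p>0$ and all $z,z'\le z_1<z_0$,
\be
\frac1{1+\delta}\le\frac{G(p;z,z')}{G_N(p;z,z')}\le1+\delta\,,
\label{main1}
\ee
where
\be
\delta=\frac{v_*}{M}\,,\qquad v_*=\frac{w(z_0)}{(d-2)\,|A'(z_0)|}\,,
\qquad M=\int_{z_1}^{z_0}w\,dz
\ee
depend only on the original wall. The cap has warped volume at most
$v_*$. For fixed $z_1$, $\delta\to0$ as $z_0\to0$.
\end{theorem}

We first bound the volume. For $z>z_0$, convexity gives
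\be
e^{-A(z)}\ge e^{-A(z_0)}\big(1+|A'(z_0)|\,(z-z_0)\big)\,.
\ee
Raising this to the power $1-d$ and integrating, we find
\be
v\equiv\int_{\rm cap}w\,dz\le v_*\,,\label{vol}
\ee
with equality for the AdS cap that is tangent to the wall. The piece
$z_0<z<0$ of the singular wall obeys the same bound, and we shall treat it
as one more cap. We can also write
$v_*=e^{(d-2)A}/\big((d-2)(e^{-A})'\big)$, evaluated at $z_0$. As $z_0\to0$
the numerator tends to zero, while the denominator is positive and
non-decreasing. Hence $\delta\to0$.

Next we show that the volume controls the propagator. Let $u$ and
$\tilde u$ minimise $\int w(\chi'^2+p^2\chi^2)\,dz$ on $z<z_0$ and on the
cap respectively, subject to $\chi(z_0)=1$. They solve
$(w\chi')'=p^2w\chi$ with the appropriate end conditions, and we continue
them across $z_0$ as solutions. The two minimum values are
\be
p^2P\equiv(wu')(z_0)\,,\qquad p^2\kappa\equiv-(w\tilde u')(z_0)\,.
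\ee
The trial function $\chi=1$ on the cap shows that $0\le\kappa\le v_*$.
Furthermore, $wuu'=\int_{z_-}^zw(u'^2+p^2u^2)\,dz>0$, so $u$ is positive and
increasing. Integrating its equation from $z_1$ to $z_0$ then gives
\be
P\ge M\,u(z_1)\,.\label{Pbound}
\ee

Let $u_0$ be the solution with $u_0(z_0)=1$ and $u_0'(z_0)=0$. The equation
implies that $u_0\ge1$ for $z\le z_0$. Matching data at $z_0$, we have
$\tilde u=(1+\kappa/P)\,u_0-(\kappa/P)\,u$. Thus for $z\le z'\le z_1$,
\be
G=\frac{u(z)\,\tilde u(z')}{p^2(P+\kappa)}
=G_0\Big(1-\frac{\kappa}{P+\kappa}\,\frac{u(z')}{u_0(z')}\Big)\,,
\qquad G_0\equiv\frac{u(z)\,u_0(z')}{p^2P}\,.\label{rankone}
\ee
Here $G_0$ is positive and does not depend on the cap. From
$u(z')\le u(z_1)\le1$ and (\ref{Pbound}),
\be
0\le\frac{\kappa}{P+\kappa}\,\frac{u(z')}{u_0(z')}
\le\frac{\kappa\,u(z_1)}{M\,u(z_1)+\kappa}
\le\frac{\kappa}{M+\kappa}\le\frac{\delta}{1+\delta}\,.
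\ee
Both $G$ and $G_N$ therefore lie between $G_0/(1+\delta)$ and $G_0$. This
proves Theorem 1.

We now specialise to Branch I. By (\ref{vol}), the constant mode is
normalisable in every regularisation. The arguments of section 2.1 exclude
any other bound state. Hence {\it every regularisation binds exactly one
graviton, and it is massless.}

Let $v_s=\int_{z_0}^0w\,dz$ be the volume that was removed. From
$w\sim|z|^{1/3}$ we find, as $z_0\to0$,
\be
v_s\simeq\frac34\,|z_0|\,w(z_0)\,,\qquad
v_*\simeq\frac{4(d-1)}{d-2}\,v_s\,,\qquad \delta=O(|z_0|^{4/3})\,.
\ee
As $p\to0$ the massless pole dominates, and $G/G_N\to\cV/(\cV-v_s+v)$. The
tangent AdS cap has $v=v_*$, so the exponent $4/3$ cannot be improved.

For $d\ge4$ the static potential also converges uniformly: $U/U_N\to1$ on
$R_0\le R<\infty$ for any $R_0>0$. To see this, take any sequence of
regularisations with $z_0\to0$. The functions $(1+m^2)/(p^2+m^2)$ span a
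dense subspace of the continuous functions on $0\le m\le\infty$. By
(\ref{main1}), the finite measures $d\sigma_z/(1+m^2)$ therefore converge
weakly, and so $U(R)\to U_N(R)$ for each $R$. The functions $R^{d-3}U$ are
monotonic, and their values $k(0)/(\cV-v_s+v)$ at $R=\infty$ converge too.
Their limit is continuous and positive on $[R_0,\infty]$, so the
convergence is uniform.

The energy condition cannot be dropped. The growing cap
$w=w(z_0)\,e^{b(z-z_0)}$ violates it, and has $p^2\kappa\ge b\,w(z_0)$. By
(\ref{rankone}), it imposes a Dirichlet condition at $z_0$ as $b\to\infty$.
Theorem 1 shows that the Dirichlet spectrum of \cite{CLP} can be reached
only through caps that violate the null energy condition.

\section{Singular walls supported by massless scalars}

Theorem 1 makes no assumption about the end $z_-$. It therefore applies to
the Coulomb-branch walls \cite{FGPW,CGLP}, which begin at an AdS boundary.
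These depend on parameters $\ell_i$, and they are nakedly singular when
$j=1$, 2 or 3 of the parameters vanish. The exponents given in \cite{CLP}
correspond, in all three dimensions, to
\be
w\sim|z|^{j/(4-j)}\,.
\ee

For $j=3$ only one solution of (\ref{sl}) is normalisable at the
singularity, and there is nothing to choose. For $j=2$ the solutions behave
as $1$ and $\log|z|$, and Theorem 1 selects the bounded one. For $j=1$,
the case with negative-tension branes, the singularity has the Branch-I
form. The limit of the regularised walls is then the Neumann problem, in
which the modes do not vanish at the singularity. None of these walls has
a massless graviton in the limit, because the constant mode is not
normalisable at the AdS boundary.

Kiritsis and Nitti observed that singular walls with an AdS boundary can
have a different massless mode, $\chi=\int_{z_-}^z dz/w$, if the boundary
condition is tuned to admit it \cite{KN}. They left open whether a
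resolution of the singularity could produce this condition. Their mode has
$w\chi'=1$, and so it is not a Neumann mode. By Theorem 1, the tuned
condition is not a limit of regularisations in the sense of section 2.2.

\section{Higher-dimensional obstruction}

The caps of section 2 were constructed in the lower dimension. We now ask
whether any non-singular background can localise gravity in the higher
dimension. Consider a general Einstein-frame metric
\be
d\hat s^2=e^{2A(y)}\big(ds_d^2+g_{ab}(y)\,dy^ady^b\big)\,,\qquad d\ge3\,,
\label{general}
\ee
where from now on $A$ is the higher-dimensional warp factor. The metric
$ds_d^2$ is Minkowski or de Sitter, with $R_{\mu\nu}=\lambda g_{\mu\nu}$
and $\lambda\ge0$. The internal space $(X,g)$ is a smooth connected
$n$-manifold. Singular points are omitted from $X$, so it need not be
compact or complete. We define
\be
N=d+n-2\,,\qquad d\mu=e^{NA}\sqrt g\,d^ny\,,\qquad
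L=\Delta+N\,\nabla A\cdot\nabla\,,
\ee
and write $\|\cdot\|$ for the norm in $L^2(\mu)$. Spin-2 modes obey
$-L\chi=m^2\chi$ \cite{CEHS,BE}. The Planck mass of the constant mode is
finite when $\mu(X)<\infty$.

Let $\cD$ be the closure of the smooth compactly supported functions in
the norm $\|u\|+\|Lu\|$. The operator $L$ is essentially self-adjoint
precisely when every $u$ with $u,Lu\in L^2(\mu)$ belongs to $\cD$. No
boundary condition is then needed. Following Horowitz and Marolf
\cite{HM}, we call such a background {\it quantum-mechanically
non-singular}.

We use two standard facts. First, $L$ is essentially self-adjoint for any
smooth $A$ if $g$ is complete \cite{Grig}. Second, $g$ is complete if and
only if (\ref{general}) is globally hyperbolic \cite{BEE}. Many incomplete
backgrounds are also quantum-mechanically non-singular, the Poincar\'e
patch of AdS$_5\times S^5$ being an example.

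The strong energy condition states that $\hat R_{MN}t^Mt^N\ge0$ for all
timelike $t$, and hence for all null $t$. It holds in eleven-dimensional
supergravity and in the massless ten-dimensional supergravities
\cite{Gibbons,MN}. As in section 2.1, we denote by $\sigma_y([0,m])$ the
diagonal value at $y$ of the kernel of the projection onto masses at most
$m$, and we define $U$ by (\ref{pot}).

\begin{theorem}
Suppose that (\ref{general}) obeys the strong energy condition, and that
$\lambda>0$ or $A$ is not constant. Alternatively, suppose that it solves
type IIA supergravity with non-zero Romans mass, with all fields sharing
the symmetry of $ds_d^2$.

(a) No non-zero solution of $L\chi=0$ belongs to $\cD$. Hence if there is
a normalisable massless graviton, and in particular if $\mu(X)<\infty$,
the background is quantum-mechanically singular and is not globally
hyperbolic. Any given massless mode is excluded by some self-adjoint
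boundary condition.

(b) If the background is quantum-mechanically non-singular and
$\lambda=0$, then for each $y\in X$ there is a constant $c_y$ such that
\be
\sigma_y([0,m])\le c_y\,m^2\quad(m\le1)\,,\qquad
U(R)\le\frac{c_y}{R^{d-1}}\quad(R\ge1)\,.\label{decay}
\ee
\end{theorem}

For $d=4$, part (b) says that spin-2 exchange falls off at least as fast as
$1/R^3$. Thus even five-dimensional behaviour at long distances is
excluded.

\subsection{Derivation of the no-go theorem}

The Ricci tensor of (\ref{general}) is
\be
\hat R_{\mu\nu}=(\lambda-LA)\,g_{\mu\nu}\,,\qquad
\hat R_{ab}=R_{ab}-N\nabla_a\nabla_bA+N\nabla_aA\nabla_bA-(LA)\,g_{ab}\,.
\ee
Contracting with a timelike vector along the wall, and then with a null
vector that has an internal component, gives
\begin{align}
LA&\ge\lambda\,,\label{sec}\\
R_{ab}-N\nabla_a\nabla_bA+N\nabla_aA\nabla_bA&\ge\lambda\,g_{ab}\,.
\label{nec}
\end{align}
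The classical no-go theorem uses only (\ref{sec}). The bound (\ref{nec})
was applied to Kaluza--Klein masses in \cite{DT}, and it was interpreted
in \cite{DDMT22} as a curvature bound with the negative effective dimension
$2-d$. The usual Bochner inequality in negative dimension \cite{Ohta}
eliminates $\nabla A\cdot\nabla u$ by discarding a square. We shall keep
this term, since it is the one that we need to estimate.

Let $u$ be real and smooth, with $\nabla u$ of compact support, and put
$Y=\nabla A\cdot\nabla u$. The weighted Bochner identity is
\be
\tfrac12L|\nabla u|^2=|\nabla\nabla u|^2+\nabla u\cdot\nabla Lu
+(R_{ab}-N\nabla_a\nabla_bA)\nabla^au\nabla^bu\,.
\ee
We integrate it against $\mu$, and use (\ref{nec}) together with
$|\nabla\nabla u|^2\ge(\Delta u)^2/n$ and $\Delta u=Lu-NY$. The result is
\be
\|Lu\|^2\ge\frac1n\,\|Lu-NY\|^2-N\|Y\|^2\,.\label{bochner}
\ee
Expanding the square, and using the Cauchy--Schwarz inequality and
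$N-n=d-2$, we obtain
\be
N(d-2)\,\|Y\|^2-2N\,\|Y\|\,\|Lu\|-(n-1)\,\|Lu\|^2\le0\,.
\ee
The leading coefficient is positive because $d\ge3$. It follows that
\be
\|\nabla A\cdot\nabla u\|\le C\,\|Lu\|\,,\qquad
C=\frac1{d-2}\Big(1+\sqrt{\frac{n(d-1)}{N}}\;\Big)\,.\label{key}
\ee
The constant depends only on the dimensions, however large $\nabla A$ may
be.

Now let $F(A)=\log(1+e^A)$, so that $0<F'<1$ and $F''>0$. By (\ref{sec}),
\be
W\equiv L\,F(A)=F'\,LA+F''\,|\nabla A|^2\ge0\,.
\ee
Moreover, $W$ vanishes identically only if $A$ is constant and $\lambda=0$.
For compactly supported $u$, an integration by parts and (\ref{key}) give
\be
\int Wu^2\,d\mu=-2\int F'\,u\,\nabla A\cdot\nabla u\,d\mu
\le2C\,\|u\|\,\|Lu\|\,.\label{parts}
\ee
Another integration by parts gives $\|\nabla u\|^2\le\|u\|\,\|Lu\|$. By
Fatou's lemma these bounds pass to the closure, so that
\be
\int\big(|\nabla u|^2+Wu^2\big)\,d\mu\le(1+2C)\,\|u\|\,\|Lu\|
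\qquad\hbox{for all }u\in\cD\,.\label{hardy}
\ee

The massive type IIA theory need not obey (\ref{sec}), but it leads to an
inequality of the same form. Its form fields and mass term obey the null
energy condition, so (\ref{nec}) holds with
$\frac12\nabla_a\phi\nabla_b\phi$ added to the right-hand side, where
$\phi$ is the dilaton. This adds $\frac12\|\nabla\phi\cdot\nabla u\|^2$ to
the right-hand side of (\ref{bochner}). Hence (\ref{key}) still holds, and
in addition
\be
\|\nabla\phi\cdot\nabla u\|^2\le2(1+NC^2)\,\|Lu\|^2\,.\label{dil}
\ee

As in the compact case \cite{MN}, we now combine the Einstein and dilaton
equations. After dualising the field strengths that fill the wall, we may
take them all to be internal. A $p$-form with kinetic term
$-\frac12e^{c\phi}|F_p|^2$ contributes $(p-1)E/16$ to $LA-\lambda$ and
$cE/2$ to $L\phi$, where $E=e^{2A+c\phi}|F_p|^2$. The Ramond--Ramond fields,
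including the Romans mass $F_0$, have $c=(5-p)/2$. Each of them therefore
contributes $E/4$ to $L(A+\phi/4)-\lambda$. The Neveu--Schwarz 3-form
($c=-1$) contributes zero, and its dual 7-form ($c=1$) contributes $E/2$.
Thus $W\equiv L(A+\phi/4)$ is strictly positive when $F_0\ne0$. Integrating
by parts and using (\ref{key}) and (\ref{dil}), we obtain (\ref{hardy})
for this $W$, with a larger constant.

We can now prove part (a). If $\chi\in\cD$ and $L\chi=0$, then
(\ref{hardy}) shows that $\chi$ is constant and that $W\chi^2=0$. Hence
$\chi=0$. A non-zero normalisable zero mode must therefore lie outside
$\cD$, and so $L$ is not essentially self-adjoint and $g$ is incomplete.
Since $L$ is real, its self-adjoint extensions are labelled by the unitary
maps $T$ between its two deficiency spaces. The domains labelled by $T$ and
$-T$ intersect exactly in $\cD$, so at least one of them excludes the mode.

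For part (b), let $u$ have unit norm and contain only masses at most $m$.
Then $u\in\cD$ and $\|L^su\|\le m^{2s}$ for every positive integer $s$.
Choose a smooth connected domain $\Omega$ with compact closure, containing
both $y$ and a ball on which $W$ is bounded away from zero. The Poincar\'e
inequality on $\Omega$ and (\ref{hardy}) give
\be
\int_\Omega u^2\,d\mu\le c_1\int_\Omega\big(|\nabla u|^2+Wu^2\big)\,d\mu
\le c_2\,m^2\,.
\ee
Fix $s>n/4$. The interior estimate for the elliptic operator $L^s$ and the
Sobolev embedding then give $|u(y)|^2\le c_3(m^2+m^{4s})$, with $c_3$
independent of $u$ and $m$. The supremum of $|u(y)|^2$ over all such $u$
is $\sigma_y([0,m])$, and this proves the first bound in (\ref{decay}).
Integrating (\ref{pot}) by parts gives the second:
\be
U(R)=R^{3-d}\!\int_0^\infty\!\sigma_y([0,x/R])\,|k'(x)|\,dx
\le c_3\,R^{3-d}\!\int_0^\infty\!\Big(\frac{x^2}{R^2}
+\frac{x^{4s}}{R^{4s}}\Big)|k'(x)|\,dx\,.
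\ee
This completes the proof of Theorem 2.

If $A$ is constant and $\lambda=0$, then (\ref{nec}) says that
$R_{ab}\ge0$. A complete non-compact manifold with non-negative Ricci
curvature has infinite volume \cite{Yau}. We conclude that {\it a globally
hyperbolic background (\ref{general}) with finite Planck mass, obeying the
strong energy condition, is a direct product of Minkowski space-time with
a compact space.}

The singularities allowed in \cite{MN} can be included at the same time.
Cut them out along a compact boundary $\partial X$, on which the outward
derivative of $A$ is non-positive. Assume the strong energy condition and
$\mu(X)<\infty$. Suppose also that the other ends need no boundary
condition, so that $1-\eta\in\cD$ for a smooth compactly supported $\eta$
equal to 1 near $\partial X$. Then there are compactly supported functions
$u_i$, equal to 1 near $\partial X$, with $\|u_i-1\|+\|Lu_i\|\to0$. The
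estimate (\ref{key}) applies to them, and the extra surface term in
(\ref{parts}) is non-positive. Hence $W=0$, so $A$ is constant and
$\lambda=0$. When there are no other ends, this is the theorem of
\cite{MN}.

\subsection{Sharpness}

The exponents in (\ref{decay}) are attained by the type IIA fluxbrane
\cite{GS}, whose Einstein-frame metric is
\be
d\hat s^2=\Lambda^{1/8}\big(dx_{1,7}^2+d\rho^2
+\Lambda^{-1}\rho^2d\varphi^2\big)\,,\qquad\Lambda=1+B^2\rho^2\,.
\ee
For $3\le d\le8$, we wrap $8-d$ of its directions on a torus. The internal
metric is smooth and complete, and the measure is $\rho\,d\rho\,d\varphi$
times that of the torus. Only $\varphi$-independent modes are non-zero on
the axis, and on these $L$ is the flat Laplacian of
$\mathbb R^2\times T^{8-d}$. On the axis, therefore,
$\sigma_y([0,m])\propto m^2$ at small $m$ and $U\sim R^{1-d}$ at large $R$.

One might hope to strengthen part (a) by showing that the Friedrichs
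extension always excludes the massless mode, as it does for Branch I. This
is false, as a hyperbolic version of Fisher's solution \cite{Fisher} shows.
Let $d\Sigma^2$ be a compact surface of curvature $-1$, and take
\be
d\hat s^2=e^{2A}dx^\mu dx_\mu+e^{2(f-d\,A)}d\Sigma^2
+e^{2(2f-d\,A)}d\tau^2\,,\qquad-\infty<\tau<\infty\,.
\ee
With a dot denoting a $\tau$-derivative, the vacuum equations are
\be
\ddot A=0\,,\qquad\ddot f=-e^{2f}\,,\qquad
2\dot f^2+2e^{2f}=d(d+1)\,\dot A^2\,.
\ee
They are solved by $e^{-f}=\cosh\tau$ and $A=\alpha\tau$, with
$\alpha^2=2/(d(d+1))$. The measure is proportional to
$e^{-2(d+1)\alpha\tau}\cosh^{-4}\!\tau\,d\tau$, which is finite because
$(d+1)|\alpha|<2$. The energy $\|\nabla u\|^2$ of a function of $\tau$ is
proportional to $\int\dot u^2d\tau$. Cut-off functions $\eta(\tau/T)$
therefore converge to 1 in both norm and energy as $T\to\infty$. So the
constant mode belongs to the Friedrichs extension, although by Theorem 2 it
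does not belong to $\cD$.

\subsection{Consequences for the brane interiors}

Finally we return to (\ref{brane}). Since $w^2=r^{q+1}-r^{2q}$, the
function $w$ decreases when
\be
r^{q-1}>\frac{q+1}{2q}\,.\label{trapped}
\ee
Cut the solution at any $r_0<1$ in this range, and replace the region
$r>r_0$ by a cap of the form (\ref{general}) with $\lambda=0$. The cap may
have any topology and need not have any internal symmetry. We claim that
{\it the resulting space-time cannot be smooth and globally hyperbolic and
also obey the strong energy condition.}

Suppose that it is. We bound the volume of the cap by the Heintze--Karcher
argument, whose form in negative effective dimension is due to Milman
\cite{Milman}. Since $g$ is complete, each point of the cap is reached by a
minimising geodesic normal to the sphere $r=r_0$. Along such a geodesic,
let $J$ be the density of $\mu$ in normal coordinates, and let $h$ be the
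mean curvature of the equidistant surfaces. Then
$\theta\equiv J'/J=h+NA'$. The Riccati equation for $h$ and (\ref{nec})
give
\be
\theta'\le-\frac{h^2}{n-1}+\frac{(\theta-h)^2}{N}\le\frac{\theta^2}{d-1}\,,
\ee
where the last step is the Cauchy--Schwarz inequality with
$N=(d-1)+(n-1)$. Thus $J^{-1/(d-1)}$ is convex up to the cut locus.
Initially $J=w(z_0)$ and $J'=w'(z_0)<0$. Just as in (\ref{vol}), the cap
therefore has warped volume at most $v_*\,{\rm Vol}(S^q)$. Hence
$\mu(X)<\infty$, which contradicts Theorem 2(a).

It follows that an excision modelled on \cite{JPP} cannot be carried out
in the region (\ref{trapped}) with smooth supergravity matter. A smooth
complete resolution needs sources or corrections that violate the strong
energy condition, as the orientifolds of \cite{Verlinde} do. We have not
constructed such a resolution. If it is described in the lower dimension by
a wall obeying the null energy condition, then Theorem 1 shows that it
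localises the graviton, and fixes its propagator to within a factor
$1+\delta$.

\end{document}
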